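\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pn}{\partial_{\vec n}}
\newcommand{\br}{\bar\rho}
\newcommand{\bg}{\mathbf g}
\newcommand{\bj}{\mathbf j}
\newcommand{\X}{\mathcal X}
\newcommand{\tJ}{\widetilde{\mathcal J}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Prox}{Prox}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\title{Sharp error estimates in strong norms for the JKO scheme of the Keller-Segel system}
\author{Claude}
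\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the error of the Jordan-Kinderlehrer-Otto (JKO) scheme for the Keller-Segel system in $L^\infty_tH^1_x\cap L^2_tH^2_x$. For positive initial data in $H^1\cap C^{0,\alpha}$, it is comparable to the error of the best piecewise constant approximation of the solution. For arbitrary nonnegative data in $L^q$, $q>d$, the error at positive times is $O(\tau)$ in every $C^k$ norm. Both results hold in all dimensions $d\ge2$, up to the blow-up time, without smallness of the data or convexity of the domain. We also show that $L^2_tH^2_x$ convergence up to the initial time can fail for smooth data with vacuum and, when $d\ge3$, for $H^1$ data lying between two positive constants.
\end{abstract}

\section{Introduction}

This paper is about the size of the error made by the JKO scheme for the parabolic-elliptic Keller-Segel system
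\begin{equation}\label{KS}
\begin{gathered}
\p_t\rho-\Delta\rho+\Div(\rho\nabla u[\rho])=0,\qquad -\Delta u[\rho]=\rho\quad\text{in }\Omega,\\
(\nabla\rho-\rho\nabla u[\rho])\cdot\vec n=u[\rho]=0\quad\text{on }\p\Omega .
\end{gathered}
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^\infty$ boundary and outer normal $\vec n$. We do not assume that it is convex.

\medskip
\textbf{The Keller-Segel system.} The model \cite{KS} describes cells which diffuse and are attracted by a chemical that they emit. With the boundary conditions above it also describes self-gravitating particles \cite{BN}. A datum $0\le\rho_0\in L^q(\Omega)$, $q>d$, generates a unique maximal solution, which we denote by $\br$. Its existence time $T_{\max}$ may be finite. It is infinite when $\|\rho_0\|_{L^{d/2}}$ is small, see \cite{CPZ} and Lemma~\ref{lem:pde}.

\medskip
\textbf{The JKO scheme.} System \eqref{KS} is the Wasserstein gradient flow of
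\[
\mathcal J[\rho]=\int_\Omega\rho\log\rho-\frac12\int_\Omega\rho\,u[\rho],
\]
so it can be discretized, with a time step $\tau$, by the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. Convergence, $L^\infty$ bounds and Sobolev bounds for Keller-Segel models were obtained in this way in \cite{BCC,CS,DS,LM}. For displacement semiconvex energies the error is $O(\tau)$ in the Wasserstein distance \cite{AGS}, and the next order has been studied for smooth flows in \cite{HH}.

Convergence of second derivatives was first proved by Santambrogio and Toshpulatov \cite{ST}. They obtained strong $L^2_tH^2_x$ convergence for the Fokker-Planck equation on convex domains, for positive data in $W^{1,p}$, $p>d$. Coudreuse \cite{Cou} proved a version which is local in positive time, on the torus. The closest work to ours is that of Elbar \cite{Elb}, who proved $L^2(0,T;H^2)$ convergence of a penalized scheme for \eqref{KS}. There $\Omega$ is convex, $\rho_0$ is bounded below by a positive constant and belongs to every $W^{1,p}$, and $\|\rho_0\|_{L^{d/2}}$ is below a threshold depending on $T$. None of these three results gives a rate in $L^2_tH^2_x$.

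The proofs in \cite{ST,Elb} use compactness and the dissipation of the Fisher information. We compare the scheme directly with $\br$, regarding it as a perturbation of the implicit Euler method. This raises three difficulties.
\begin{itemize}
\item \textbf{Difficulty 1: large data and nonconvex domains.} Displacement convexity is not available. We use instead the fact that a Kantorovich potential decreases along its own transport map. (Estimates which need only the existence of an optimal map also appear in \cite{JKT}.) Together with a duality argument, this gives an $O(\tau)$ error in a negative norm.
\item \textbf{Difficulty 2: closeness of the transport maps to the identity in $C^1$.} Without it the perturbation is not small. We obtain it from a De Giorgi iteration on the error, followed by a fixed point argument for the Monge-Amp\`ere equation at the scale $\sqrt\tau$.
\item \textbf{Difficulty 3: loss of derivatives.} The perturbation contains third derivatives, and the iterates do not satisfy the no-flux condition exactly. We absorb these terms by interpolation, using their prefactor $\tau$.
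\end{itemize}

\subsection{Main results}

As $\mathcal J$ need not be bounded below, we use the penalization introduced in \cite{Elb}. Let $r=d/2$ if $d\ge3$ and $r=2$ if $d=2$. Let $C_0$ be such that $\int\rho\,u[\rho]\le C_0\|\rho\|_{L^r}^2$ for all $\rho$, and set
\[
\tJ[\rho]=\mathcal J[\rho]+\frac1\nu\big(C_0\|\rho\|_{L^r}^2-M\big)_+,\qquad 0<\nu\le1 .
\]
Let $\Prox^\tau(\eta)$ be the set of minimizers of $\tJ[\rho]+W_2^2(\rho,\eta)/2\tau$ among densities on $\Omega$ with the mass of $\eta$. The transport cost is $|x-y|^2$. For $\tau=T/N$ and $t_n=n\tau$, choose in any way
\[
\rho^0=\rho_0,\qquad\rho^n\in\Prox^\tau(\rho^{n-1}),\qquad\rho_\tau(t)=\rho^n\ \text{ for }t\in I_n=(t_{n-1},t_n].
\]
Our standing assumption is
\begin{equation}\label{H}\tag{H}
0\le\rho_0\in L^q(\Omega)\setminus\{0\},\quad d<q<\infty,\quad T<T_{\max},\quad M>C_0\max_{[0,T]}\|\br(t)\|^2_{L^r}.
\end{equation}
The last condition says that the exact solution stays below the threshold of the penalization. Put
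\[
\|f\|_\X=\|f\|_{L^\infty(0,T;H^1)}+\|f\|_{L^2(0,T;H^2)},\qquad\omega(\tau)=\sup_{0\le t\le\tau}\|\br(t)-\rho_0\|_{H^1}.
\]

\begin{thm}[Sharp error estimate]\label{thm:sharp}
Assume \eqref{H} and, for some $\alpha\in(0,1)$,
\begin{equation}\label{P}\tag{P}
\rho_0\in H^1(\Omega)\cap C^{0,\alpha}(\bar\Omega),\qquad\min_{\bar\Omega}\rho_0>0 .
\end{equation}
Then $\omega(\tau)\to0$ as $\tau\to0$, and for small $\tau$
\[
\tfrac12\,\omega(\tau)\le\|\rho_\tau-\br\|_\X\le C\big(\omega(\tau)+\tau\big).
\]
If $\rho_0$ is not a stationary state, then $\omega(\tau)\ge c\tau$, so the error is comparable to $\omega(\tau)$.
\end{thm}

The lower bound holds for every curve which is constant on the intervals $I_n$. Thus, for nonstationary data, no such curve beats the JKO scheme by more than a constant factor.

\begin{corollary}[Rates]\label{cor:rates}
Assume \eqref{H} and \eqref{P}.
\begin{enumerate}
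\item Let $\rho_0\in H^{1+s}$ with $0<s\le2$, $s\neq\frac12$. If $s>\frac12$, suppose also that $\rho_0$ satisfies the no-flux condition. Then $\|\rho_\tau-\br\|_\X\le C\tau^{s/2}$.
\item If $\rho_0\in C^\infty(\bar\Omega)$ does not satisfy the no-flux condition, for instance if it is constant, then
$c\tau^{1/4}\le\|\rho_\tau-\br\|_{L^2(0,T;H^2)}\le\|\rho_\tau-\br\|_\X\le C\tau^{1/4}$.
\end{enumerate}
\end{corollary}

Away from $t=0$ the full rate holds in all norms, and \eqref{P} is not needed. This is the analogue of the nonsmooth data estimates for the implicit Euler method \cite{Tho}.

\begin{thm}[Rough data]\label{thm:rough}
Assume only \eqref{H}. For small $\tau$ the penalization vanishes at every step. For all $t_*\in(0,T)$ and $k\in\mathbb N$ there are $C,\tau_0>0$ such that
\[
\sup_{t_*\le t\le T}\|\rho_\tau(t)-\br(t)\|_{C^k(\bar\Omega)}\le C\tau\qquad\text{for }\tau\le\tau_0 .
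\]
\end{thm}

One might expect convergence in $\X$ for every nonnegative $\rho_0\in H^1\cap L^\infty$, since $\br\in\X$ for such data (Remark~\ref{rem:X}). This is false, even for small data on a ball.

\begin{thm}[Counterexamples]\label{thm:counter}
Let $\Omega$ be convex and fix $M>0$ and $\nu$.
\begin{enumerate}
\item If $0\le\rho_0\in C_c^\infty(\Omega)$ has disconnected support and $C_0\|\rho_0\|_{L^r}^2<M$, then $\rho_\tau\notin L^2(0,T;H^2)$ for all small $\tau$.
\item Let $d\ge3$. For every small $b>0$ there is $a\in(0,b)$ such that
\[
\limsup_{\tau\to0}\|\rho_\tau\|_{L^2(0,T;H^2)}=+\infty
\]
for all $\rho_0$ in a dense $G_\delta$ subset of $\mathcal K=\{\eta\in H^1(\Omega):a\le\eta\le b\}$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item By Lemma~\ref{lem:pde}(c), the results apply for every $T$ under a smallness condition on $\|\rho_0\|_{L^{d/2}}$ which does not depend on $T$.
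\item If $d=2$ and the mass is less than $8\pi$, the scheme is defined without penalization \cite{DS}, and Theorems~\ref{thm:sharp} and~\ref{thm:rough} hold for it. Indeed, the logarithmic Hardy-Littlewood-Sobolev inequality bounds $\mathcal J$ from below and the entropy of $\rho^n$ from above, hence also $\|u[\rho^n]\|_{L^\infty}$. The penalization serves no other purpose below.
\item We do not decide whether H\"older continuity in \eqref{P} can be weakened to continuity, or to boundedness when $d=2$, nor whether Theorem~\ref{thm:rough} extends to $d/2\le q\le d$.
\end{enumerate}
\end{remark}

\textbf{Structure of the paper.} Section~\ref{sec:cont} relates $\omega$ to the regularity of $\br$. Section~\ref{sec:JKO} treats the scheme and proves Theorem~\ref{thm:sharp}, Corollary~\ref{cor:rates} and Theorem~\ref{thm:rough}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}.

\medskip
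\textbf{Notations.} We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $\|\cdot\|_*$ for the norm of $(W^{1,q}(\Omega))^*$ and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. We set
\[
\eps=\sqrt\tau,\qquad\delta f^n=(f^n-f^{n-1})/\tau .
\]
The Neumann heat semigroup is $e^{t\Delta}$. We fix $h\in C_c^\infty(\R^d)$ equal to the signed distance near $\p\Omega$, with $\nabla h=\vec n$ on $\p\Omega$. A function evaluated outside $\Omega$ is first extended by a fixed linear operator which is bounded on Sobolev and H\"older spaces. The constants $c,C>0$ may depend on the data, but not on $\tau$, $n$ or the choice of minimizers.

\section{Estimates at the continuous level}\label{sec:cont}

We start with some consequences of classical parabolic theory. The estimates of this section hold for every $T<T_{\max}$, so we may use them on an interval slightly longer than $[0,T]$.

\begin{lemma}\label{lem:pde}
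Let $0\le\rho_0\in L^q\setminus\{0\}$, with $d<q<\infty$.
\begin{itemize}
\item[(a)] There is a unique maximal mild solution $\br\in C([0,T_{\max});L^q)$, and it is unbounded in $L^q$ if $T_{\max}<\infty$. It is smooth and positive on $(0,T_{\max})\times\bar\Omega$, and on $(0,T]$
\begin{equation}\label{henry}
t\|\p_t\br\|_q+\sqrt t\,\big(\|\p_t\br\|_*+\|\nabla\br\|_q\big)\le C .
\end{equation}
\item[(b)] Under \eqref{P}, $\br\in C^{\alpha/2,\alpha}([0,T]\times\bar\Omega)$, $\br\ge c$, and
\begin{equation}\label{schauder}
\|\p_t^jD^k\br(t)\|_\infty\le C_{j,k}\,t^{(\alpha-2j-k)/2}\qquad\text{if }2j+k\ge1 .
\end{equation}
\item[(c)] If $\|\rho_0\|_{d/2}\le c(\Omega,q)$, then $T_{\max}=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The weak Neumann Laplacian is sectorial on $X=(W^{1,q'})^*$, with $X^{1/2}=L^q$ and $X^1=W^{1,q}$. Since $\|\nabla u[\rho]\|_\infty\le C\|\rho\|_q$, the weak form of the drift term is locally Lipschitz from $X^{1/2}$ to $X$. Apply \cite[Theorems 3.3.3, 3.3.4, 3.5.2]{Hen}. Smoothness and positivity follow from Schauder theory, the strong maximum principle and Hopf's lemma.

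(b) Duhamel's formula shows that $\br$ is bounded, and then that it is in $C^{\alpha/2,\alpha}$. So is $\bg=\br\nabla u[\br]$. On a cylinder of radius $\sqrt t/2$ with top point $(t,x)$, the function $f=\br-\br(t,x)$ is $O(t^{\alpha/2})$. It solves $\p_tf=\Div(\nabla f-\bg)$ with $(\nabla f-\bg)\cdot\vec n=0$. The rescaled Schauder estimates \cite{Lie} give \eqref{schauder} one order at a time, each gain for $\br$ being passed on to $\bg$.

(c) This is the argument of \cite{CPZ}. Let $D_p=\|\nabla\br^{p/2}\|_2^2$ for $p>1$. Since $\pn u[\br]\le0$,
\[
\frac d{dt}\int\br^p+\frac{4(p-1)}pD_p\le(p-1)\int\br^{p+1}\le C_p\|\br\|_{d/2}\big(D_p+\|\rho_0\|_1^p\big).
\]
Also $\int\br^p\le C_p(D_p+\|\rho_0\|_1^p)$. Hence $\|\br\|_p\le\max(\|\rho_0\|_p,C_p\|\rho_0\|_1)$ as long as $\|\br\|_{d/2}$ is small. Use this with $p=d/2$ (or conservation of mass if $d=2$), and then with $p=q$.
\end{proof}

\begin{lemma}[Size of $\omega$]\label{lem:omega}
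Under \eqref{P}, $\omega(t)\to0$. In case 1 of Corollary~\ref{cor:rates}, $\omega(t)\le Ct^{s/2}$. In case 2, $\omega(t)\le Ct^{1/4}$ and $ct^{-1/4}\le\|\br(t)\|_{H^2}\le Ct^{-1/4}$ for small $t$.
\end{lemma}

\begin{proof}
Let $\bar u=u[\br]$, $w=\br e^{-\bar u}$ and $w_0=w(0)$. For $t>0$,
\[
\p_tw-\Delta w=f:=\nabla\bar u\cdot\nabla w-w\,\p_t\bar u,\qquad\pn w=0,\qquad\p_t\bar u=u[\Div(e^{\bar u}\nabla w)].
\]
The functions $w$, $\nabla\bar u$ and $D^2\bar u$ are bounded. So is $\p_t\bar u=u[\Delta\br]-u[\Div(\br\nabla\bar u)]$, because $u[\Delta\br]+\br$ is harmonic with boundary values $\br$. Moreover $\|\p_t\bar u\|_{H^1}\le C\|w\|_{H^1}$. Hence $\|f\|_{H^{i-1}}\le C\|w\|_{H^i}$ for $i=1,2$, and $z(t)=w(t)-e^{t\Delta}w_0$ satisfies
\begin{equation}\label{duhamel}
\|z(t)\|_{H^i}\le C\int_0^t\frac{\|w(t')\|_{H^i}}{\sqrt{t-t'}}\,dt'\quad(i=1,2),\qquad\|z(t)\|_{H^1}\le C\int_0^t\|w(t')\|_{H^2}\,dt' .
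\end{equation}
By \eqref{schauder} these integrals are finite and $w$ is bounded in $H^1$. Thus $\|z(t)\|_{H^1}\le C\sqrt t$. Also $\bar u$ is Lipschitz in time with values in $H^1\cap L^\infty$, so
\[
\|\br(t)-\rho_0\|_{H^1}\le C\big(\|e^{t\Delta}w_0-w_0\|_{H^1}+\|z(t)\|_{H^1}+t\big)\to0 .
\]
In case 1, $w_0$ is in the domain of $(1-\Delta)^{(1+s)/2}$, so the first term is $O(t^{s/2})$. This suffices if $s\le1$. If $s>1$, the singular Gronwall lemma and \eqref{duhamel} show that $w$ is bounded in $H^2$, and then $\|z(t)\|_{H^1}\le Ct$.

In case 2, correct $\pn w_0$ in a layer of width $\sqrt t$. This gives $w_0=w_1+w_2$ with $\|w_1\|_{H^1}\le Ct^{1/4}$, $\|w_2\|_{H^2}\le Ct^{-1/4}$ and $\pn w_2=0$. With \eqref{duhamel} we get $\|w(t)-w_0\|_{H^1}\le Ct^{1/4}$ and $\|w(t)\|_{H^2}\le Ct^{-1/4}$. The lower bound follows from the trace inequality
\[
0<\|\pn w_0\|^2_{L^2(\p\Omega)}\le C\|w(t)-w_0\|_{H^1}\|w(t)-w_0\|_{H^2}.\qedhere
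\]
\end{proof}

\begin{remark}\label{rem:X}
If only $0\le\rho_0\in H^1\cap L^\infty$, the first bound in \eqref{duhamel} still holds for $i=1$. With \eqref{henry} it gives $f\in L^\infty_tL^2_x$, and hence $\br\in\X$.
\end{remark}

The modulus $\omega$ controls all the derivatives of $\br$ which enter the consistency error.

\begin{proposition}\label{prop:time}
Under \eqref{P}, for small $\tau$, the function $\br_+=\br(\cdot+\tau)$ satisfies
\[
\|\br_+-\br\|_\X+\tau\|\p_t\br_+\|_\X+\tau\|\p_t^2\br_+\|_{L^2_tL^2_x}\le C\omega(\tau),\qquad\tau\|\br_+\|_{L^2_tH^4_x}\le C(\omega(\tau)+\tau).
\]
\end{proposition}

\begin{proof}
\underline{Step 1: Stability.} For small $l>0$ put
\[
e=\br(\cdot+l)-\br,\qquad\bg=e\nabla u[\br+e]+\br\nabla u[e],\qquad\bj=\nabla e-\bg .
\]
Then $\p_te=\Div\bj$ and $\bj\cdot\vec n=0$. Since $e$ is bounded, the product rule and \eqref{schauder} give
\begin{equation}\label{gbounds}
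\begin{gathered}
\|\bg\|_2\le C\|e\|_2,\qquad\|\p_t\bg\|_2\le C\|\p_te\|_2+Ct^{\alpha/2-1}\|e\|_2,\\
\|\bg\|_{H^1}\le C\|e\|_{H^1}+Ct^{(\alpha-1)/2}\|e\|_2 .
\end{gathered}
\end{equation}
Testing with $\p_te$ yields $\|\p_te\|_2^2+\frac12\frac d{dt}\|\bj\|_2^2=-\int\bj\cdot\p_t\bg$. Apply Gronwall's lemma to $\|\bj\|_2^2+\|e\|_2^2$, and then the elliptic estimate $\|e\|_{H^2}\le C(\|\p_te\|_2+\|\bg\|_{H^1}+\|e\|_2)$. Uniformly in $t,l>0$ we obtain
\begin{equation}\label{stab}
\|e\|_{L^\infty(t,T;H^1)}+\|e\|_{L^2(t,T;H^2)}+\|\p_te\|_{L^2(t,T;L^2)}\le C\|e(t)\|_{H^1}.
\end{equation}
Letting $t\to0$ gives $\|e\|_\X\le C\omega(l)$. Dividing by $l$ and letting $l\to0$ shows that \eqref{stab} also holds with $\p_t\br$ in place of $e$.

\underline{Step 2: The time derivative.} Let $y(t)=\|\p_t\br(t)\|_{H^1}$. By \eqref{stab} for $\p_t\br$ and interpolation between $L^2$ and $H^2$,
\[
\|\p_t\br(\cdot+l)-\p_t\br\|_{L^2(t,2t;H^1)}\le C\sqrt l\,y(t).
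\]
Comparing $\p_t\br$ with its average $e/l$, we get
\[
\sqrt t\,y(2t)\le C\|\p_t\br\|_{L^2(t,2t;H^1)}\le C\sqrt t\,\omega(l)/l+C\sqrt l\,y(t).
\]
Take for $l$ a small fixed multiple of $t$. Then $2ty(2t)\le C\omega(t)+\frac12ty(t)$. Since $ty(t)\le Ct^{-1/2}$ by \eqref{schauder}, iteration towards $t=0$ gives $\tau y(\tau)\le C\omega(\tau)$. This proves the first estimate.

\underline{Step 3: Fourth derivatives.} We have $\|\br\nabla u[\br]\|_{H^3}\le C\|\br\|_{H^3}$, because both factors are bounded. Elliptic regularity and interpolation then give $\|\br\|_{H^4}\le C(\|\p_t\br\|_{H^2}+1)$.
\end{proof}

\section{Error estimates for the JKO scheme}\label{sec:JKO}

\subsection{Preliminaries on one step of the scheme}

We have $\tJ[\rho]\ge\frac{C_0}2\|\rho\|_r^2-M-|\Omega|$, and $L^r$ embeds compactly in $H^{-1}$. So minimizers exist, and comparison of $\rho^n$ with $\rho^{n-1}$ gives
\begin{equation}\label{energy}
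\sum_{n}W_2^2(\rho^n,\rho^{n-1})\le C\tau .
\end{equation}
Let $\varphi$ be a Kantorovich potential from a density $\rho$ to a density $\eta$, and let $S=\mathrm{id}-\nabla\varphi$ be the optimal map. Then $\Lip\varphi\le\operatorname{diam}\Omega$. Moreover $\varphi(x)+\varphi^c(y)\le\frac12|x-y|^2$ on $\bar\Omega\times\bar\Omega$, with equality if $y=S(x)$. Using the inequality at $(S(x),S(x))$, we find
\begin{equation}\label{key}
\varphi(S(x))\le\varphi(x)-\tfrac12|S(x)-x|^2\qquad\text{for $\rho$-a.e. }x .
\end{equation}

\begin{lemma}\label{lem:step}
Let $\|\eta\|_q\le B$, $\eta\neq0$, $\rho\in\Prox^\tau(\eta)$, $u=u[\rho]$ and $L=\Lip u$. Then $\rho$ is continuous and positive on $\bar\Omega$, and
\begin{equation}\label{EL}
\log\rho+\mu\rho^{r-1}-u+\varphi/\tau=\text{const},
\end{equation}
where $\mu\ge0$, and $\mu=0$ if $C_0\|\rho\|_r^2<M$. Moreover $L\le C_B$ and
\begin{equation}\label{Lp}
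\|\rho\|_p\le e^{(p-1)\tau L^2/2}\|\eta\|_p\qquad\text{for }1<p<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The optimality condition is obtained as in \cite[Sections 7.2 and 8.3]{San} and \cite{Elb}. The infinite slope of $s\log s$ at $0$ gives $\rho>0$ a.e. Hence $\varphi$ is unique up to a constant, and the variations $\rho(1+s\chi)$, with $\chi$ bounded and $\int\rho\chi=0$, give \eqref{EL}. In particular $\rho\le C_\tau e^u$.

From $\tJ[\rho]\le\tJ[\eta]$ we get $\|\rho\|_r\le C_B$. If $d=2$, this bounds $\|u\|_\infty$. If $d\ge3$, then $0\le u(x)\le C\int|x-y|^{2-d}\rho(y)\,dy$, and $e^u\in L^q$ by \cite[Lemma 7.13]{GT}. In both cases $u\in C^1(\bar\Omega)$, and $\rho$ is continuous and positive by \eqref{EL}.

At a point where $\rho(S(x))<\rho(x)$, \eqref{key} and \eqref{EL} give
\[
\log\rho(S(x))-\log\rho(x)\ge u(S(x))-u(x)+\frac{|S(x)-x|^2}{2\tau}\ge-\theta,\qquad\theta=\min\big(\|u\|_\infty,\tfrac12\tau L^2\big).
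\]
So $\rho\circ S\ge e^{-\theta}\rho$ a.e., and $\int\rho^{p-1}\eta=\int(\rho\circ S)^{p-1}\rho\ge e^{-(p-1)\theta}\int\rho^p$. By H\"older's inequality $\|\rho\|_p\le e^{(p-1)\theta}\|\eta\|_p$, which contains \eqref{Lp}.

For $d\ge3$, split the integral bounding $u$ at the radius $\operatorname{diam}\Omega/(2+\|\rho\|_q)$. Using $\|\rho\|_q$ inside and $\|\rho\|_{d/2}$ outside, we obtain $\|u\|_\infty\le C_B\log^{1-2/d}(2+\|\rho\|_q)$. In all dimensions, therefore,
\[
\log\|\rho\|_q\le\log B+C_B\log^{1-2/d}(2+\|\rho\|_q).
\]
This bounds $\|\rho\|_q$, and hence $L$.
\end{proof}

When $\mu=0$ we write $Z=\log\rho-u[\rho]$ and $v=\nabla Z$, with a superscript $n$ for the $n$-th step. Then
\begin{equation}\label{Zfacts}
S=\mathrm{id}+\tau v,\qquad Z\circ S-Z\ge\tfrac\tau2|v|^2,\qquad\Lip(\log\rho)\le C/\tau,\qquad\|\rho\|_\infty\le C\tau^{-d/p}\|\rho\|_p .
\end{equation}
The last bound holds for $p\ge1$ and follows from the preceding one.

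\subsection{The error in a negative norm}

\begin{proposition}\label{prop:weak}
Assume \eqref{H}. For small $\tau$ and $n\le N$ we have $\|\rho^n\|_q\le C$ and $C_0\|\rho^n\|_r^2<M$. Moreover $e^n=\rho^n-\br(t_n)$ satisfies
\begin{equation}\label{weak}
\sum_n\tau\|e^n\|_*\le C\tau,\qquad\sum_n\tau\|e^n\|_1\le C\sqrt\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar L=\max_{[0,T]}\Lip u[\br]$ and $B=2\|\rho_0\|_qe^{qT\bar L^2}$. Let $N_*$ be the first $n\le N$ with $\|\rho^n\|_q>B$ or $C_0\|\rho^n\|_r^2\ge M$, and let $N_*=N+1$ if there is none. We first prove \eqref{weak} with the sums restricted to $n<N_*$, where $\mu=0$.

\underline{Step 1: Duality.} Let $\phi\in W^{3,q}$ with $\pn\phi=0$. As in \cite{JKO}, expand $\int\phi\rho^{n-1}=\int\phi(x+\tau v^n)\rho^n$ to second order. Subtracting the weak form of \eqref{KS} gives
\begin{multline}\label{dual}
\int e^n(1-\tau\Delta)\phi-\int e^{n-1}\phi=\int_{I_n}\!\int\big(\br(t_n)-\br(t)\big)\Delta\phi\\
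+\int_{I_n}\!\int\big(\rho^n\nabla u[\rho^n]-\br\nabla u[\br]\big)\cdot\nabla\phi+O\big(\|\phi\|_{C^2}W_2^2(\rho^n,\rho^{n-1})\big).
\end{multline}
Fix $m<N_*$ and $\psi$ with $\|\psi\|_{W^{1,q}}\le1$. Take $\phi=(1-\tau\Delta)^{-k}\psi$, with $k=m-n+1$ and Neumann conditions. The left-hand sides then sum to $\int e^m\psi$. Analyticity of the heat semigroup \cite{Lun} and interpolation give
\[
\|\phi\|_{W^{2,q}}\le Ct_k^{-1/2},\qquad\|\phi\|_{W^{3,q}}\le Ct_k^{-1},\qquad\|\phi\|_{C^2}\le Ct_k^{-1/2-d/(2q)}.
\]
By \eqref{henry},
\[
\Big|\int\p_t\br(t)\Delta\phi\Big|\le C\min\big(t^{-1}t_k^{-1/2},t^{-1/2}t_k^{-1}\big)\le Ct^{-3/4}t_k^{-3/4}.
\]
For $f,g$ bounded in $L^q$,
\[
\int(f\nabla u[f]-g\nabla u[g])\cdot\nabla\phi=\int(f-g)\big(\nabla u[f]\cdot\nabla\phi-u[\Div(g\nabla\phi)]\big).
\]
This is at most $C\|f-g\|_*\|\phi\|_{W^{2,q}}$, because $W^{1,q}$ is an algebra and $u[\Div\cdot]$ maps $L^q$ to $W^{1,q}$. Finally, $\|\rho^n-\br(t)\|_*\le\|e^n\|_*+C\int_{I_n}s^{-1/2}ds$ for $t\in I_n$. With $\theta=\max(\frac34,\frac12+\frac d{2q})<1$ we obtain
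\[
\|e^m\|_*\le C\sum_{n=1}^mt_{m-n+1}^{-\theta}\big(\tau\|e^n\|_*+b_n\big),\qquad b_n=W_2^2(\rho^n,\rho^{n-1})+\tau\int_{I_n}s^{-3/4}ds .
\]
By \eqref{energy}, $\sum b_n\le C\tau$. Multiply by $\tau e^{-\lambda t_m}$ and sum over $m$. For $\lambda$ large and $\tau$ small, $C\sum_k\tau t_k^{-\theta}e^{-\lambda t_{k-1}}\le\frac12$. This gives the first bound in \eqref{weak}.

For $|\psi|\le1$, the function $\phi=(1-\tau\Delta)^{-1}\psi$ satisfies $\|\phi\|_{C^1}\le C/\eps$, and $\int e\psi=\int e\phi+\tau\int\nabla e\cdot\nabla\phi$. So $\|e\|_1\le C(\eps^{-1}\|e\|_*+\eps\|\nabla e\|_1)$. Since $\|\nabla\rho^n\|_1\le C+CW_2(\rho^n,\rho^{n-1})/\tau$, \eqref{energy} and \eqref{henry} give $\sum\tau\|\nabla e^n\|_1\le C$. The second bound follows.

\underline{Step 2: Continuation.} Suppose $N_*\le N$, and let $L_n=\Lip u[\rho^n]$. By Lemma~\ref{lem:step}, $L_n\le C_B$ for $n\le N_*$. Fix $p\in(d,q)$. Then $L_n\le\bar L+C\|e^n\|_p$, and $\sum_{n<N_*}\tau\|e^n\|_p^2\to0$ by interpolation between $L^1$ and $L^q$. Hence $\sum_{n\le N_*}\tau L_n^2\le T\bar L^2+o(1)$, and \eqref{Lp} gives $\|\rho^{N_*}\|_q<B$.

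By \eqref{weak} there is $i<N_*$, possibly $i=0$, with $t_{N_*}-t_i\le2\tau^{1/4}$ and $\|e^i\|_1\le C\tau^{1/4}$. Then \eqref{Lp} gives $\|\rho^{N_*}\|_r\le\|\br(t_i)\|_r+o(1)$, so $C_0\|\rho^{N_*}\|_r^2<M$. This contradicts the definition of $N_*$.
\end{proof}

From now on $\tau$ is small, so that $\mu=0$ at every step.

\subsection{Uniform convergence and regularity of the transport maps}

We treat two cases together:
\begin{itemize}
\item[(A)] \eqref{H} holds and $t_*\le t_n\le T$, where $t_*>0$ is fixed;
\item[(B)] \eqref{H} and \eqref{P} hold and $1\le n\le N$.
\end{itemize}

\begin{proposition}\label{prop:unif}
In both cases there is $\gamma>0$, independent of $t_*$, such that for small $\tau$
\[
\|\rho^n-\br(t_n)\|_\infty+\eps\|v^n\|_\infty\le C\eps^\gamma .
\]
\end{proposition}

\begin{proof}
In case (A) we work on $[t_*/2,T]$ and put $\alpha=1$. Let
\[
\kappa=\frac1{160q},\qquad\sigma^n=\br(t_n+\tau^\kappa),\qquad e^n=\rho^n-\sigma^n,\qquad\lambda=\tau^{\alpha\kappa/3}.
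\]
By Lemma~\ref{lem:pde}, $c\le\sigma^n\le C$, $\Lip\sigma^n+\|\delta\sigma^n\|_\infty\le C\tau^{-\kappa}$ and $\|\sigma^n-\br(t_n)\|_\infty\le\lambda/2$. We consider the levels $k=4^j\lambda$, with $j$ bounded independently of $\tau$, and set $m_n(k)=|\{|e^n|>k\}|$.

\underline{Step 1: Energy inequality.} Let $H$ be the even convex function with $H(0)=0$ and $H'(s)=\min((s-2k)_+,3k)$ for $s\ge0$. Put $Y_n=\int H(e^n)$. The $L^q$ bound gives
\[
\tfrac12k^2m_n(3k)\le Y_n\le Cm_n(k)^{1-1/q}.
\]
We drop the index $n$ from the functions. By convexity and $S_\#\rho^n=\rho^{n-1}$,
\[
Y_n-Y_{n-1}\le-\int Q+C\tau^{1-\kappa}m_n(k),\qquad Q=\rho\,\big(H'(e\circ S)-H'(e)\big).
\]
Where $e\le-5k$ we have $Q\ge0$, since $H'(e)$ is minimal. Elsewhere $\rho\ge c$. There, \eqref{Zfacts} and the inequality $\rho\circ S-\rho\ge\rho(\log\rho\circ S-\log\rho)$ give
\[
e\circ S-e\ge\tau\rho\big(\tfrac14|v|^2-C\tau^{-2\kappa}\big),\qquad\tau|v|^2\le C|\log\tau| .
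\]
Note that $\tau^{1-2\kappa}\ll k$. Thus $Q=0$ where $e\ge6k$, and $Q\ge0$ where $|e|\le k$. On the remaining set $\rho\le C$, so $Q\ge-C\tau^{1-2\kappa}$. On $\Sigma_n=\{3k<|e|<4k\}$ we have more:
\[
Q\ge\rho\min(e\circ S-e,k)\ge\frac{ck\tau|v|^2}{|\log\tau|}-C\tau^{1-2\kappa},\qquad|\nabla e|\le C(|v|+\tau^{-\kappa}).
\]
Altogether,
\begin{equation}\label{DG}
Y_n-Y_{n-1}+\tau^{1+3\kappa}\int_{\Sigma_n}|\nabla e^n|^2\le\tau^{1-3\kappa}m_n(k).
\end{equation}

\underline{Step 2: De Giorgi iteration.} Let $U(k,s)=\sum_{s\le t_n\le T}\tau\,m_n(k)^{1-1/q}$. In case (A), fix $s<s'$ in $(t_*/2,t_*)$, and sum \eqref{DG} from an index with $t_n\in[s,s')$ and $Y_n\le CU(k,s)$. In case (B), take $s=s'=0$ and use $Y_0=0$. We also apply the embedding $H^1\subset L^{2q/(q-2)}$ to $\min((|e^n|-3k)_+,k)$. This gives
\[
\max_{t_n\ge s'}m_n(4k)+\sum_{t_n\ge s'}\tau\,m_n(4k)^{1-2/q}\le C\tau^{-8\kappa}U(k,s).
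\]
Hence
\[
U(4k,s')\le C\big(\tau^{-8\kappa}U(k,s)\big)^{1+1/q}.
\]
By \eqref{weak} and the inequalities of Chebyshev and Jensen, $U(\lambda,s)\le C\tau^{1/5}$. By the choice of $\kappa$, each iteration multiplies the exponent of $\tau$ by at least $1+\frac1{2q}$. After a number $J=J(d,q)$ of iterations, $m_n(4^J\lambda)\le\tau^{3d}$ for all the indices considered.

If $|e^n|>2\cdot4^J\lambda$ at some point, the Lipschitz bound in \eqref{Zfacts} gives $|e^n|>4^J\lambda$ on a ball of radius $\tau^2$ intersected with $\Omega$. This is impossible, so $\|e^n\|_\infty\le C\lambda$. Finally,
\[
\tfrac\tau2|v|^2\le Z\circ S-Z\le C\lambda+C\tau^{1-\kappa}|v|,
\]
which gives $\tau|v|^2\le C\lambda$.
\end{proof}

The next lemma is a perturbative regularity statement in the spirit of \cite{CF}. The zeroth-order term supplied by \eqref{EL} allows a short direct proof.

\begin{lemma}\label{lem:MA}
Let $\alpha\in(0,1)$, and let $\rho,\eta$ satisfy \eqref{EL} with $\mu=0$. Suppose that $\zeta=\eps+\eps^\alpha([\log\eta]_\alpha+[u]_\alpha)$ is small enough, depending on $\Omega$ and $\alpha$. Then $Z\in C^{2,\alpha}(\bar\Omega)$, $S$ is a diffeomorphism of $\bar\Omega$, and
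\[
\eps\|v\|_\infty+\eps^2\|Dv\|_\infty+\eps^{2+\alpha}[Dv]_\alpha\le C\zeta .
\]
\end{lemma}

\begin{proof}
Dilate space by $1/\eps$, replace $h$ by $\eps^{-1}h(\eps\,\cdot)$, and keep the notation. Put $\ell=\log\eta$, and regard $u$ as given. We look for a solution of
\begin{equation}\label{MAscaled}
\tilde Z+u=\ell(x+\nabla\tilde Z)+\log\det(I+D^2\tilde Z),\qquad h(x+\nabla\tilde Z)=0\text{ on the boundary}.
\end{equation}
Extend $\ell$ and $u$ to $\R^d$ with the same H\"older seminorms, and let $f$ be a mollification of $\ell-u$ at unit scale. Then $\|\ell-u-f\|_{C^{0,\alpha}}+\|\nabla f\|_{C^2}\le C\zeta$. For $\tilde Z=f+Y$, problem \eqref{MAscaled} reads
\begin{align*}
Y-\Delta Y&=\Delta f+(\ell-u-f)+\big[\ell(x+\nabla\tilde Z)-\ell\big]+\big[\log\det(I+D^2\tilde Z)-\Delta\tilde Z\big],\\
\pn Y&=-\pn f+\big[\nabla h\cdot\nabla\tilde Z-h(x+\nabla\tilde Z)\big].
\end{align*}
Suppose $\|Y\|_{C^{2,\alpha}}\le C_1\zeta\ll1$. Then the right-hand sides have norms at most $C\zeta+C(C_1\zeta)^2$, in $C^{0,\alpha}$ and $C^{1,\alpha}$ respectively. The Schauder estimate for the Neumann problem for $1-\Delta$ is uniform over the dilated domains. So, for $C_1$ large and $\zeta$ small, solving this linear problem maps the ball of radius $C_1\zeta$ to itself. In the $C^2$ topology the ball is compact and the map is continuous. Schauder's fixed point theorem gives a solution.

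Extend $Y$ to $\R^d$. Then $\tilde S=\mathrm{id}+\nabla\tilde Z$ is a diffeomorphism of $\R^d$ close to the identity, and it is the gradient of a convex function. It sends each boundary component into itself, hence onto itself, so it preserves the domain. By \eqref{MAscaled} it is the optimal map from $\tilde\rho=e^{\tilde Z+u}$ to $\eta$.

In the original variables, $-\tau Z$ and $-\tau\tilde Z$ are thus Kantorovich potentials from $\rho$ and $\tilde\rho$ to the same $\eta$. Using each as a competitor in the dual problem of the other gives $\int(Z-\tilde Z)(\rho-\tilde\rho)\le0$. As $Z-\tilde Z=\log\rho-\log\tilde\rho$, we conclude that $\rho=\tilde\rho$.
\end{proof}

Proposition~\ref{prop:unif} gives $c\le\rho^n\le C$ and $\eps^\alpha[\log\rho^n]_\alpha\le C\eps^{\alpha\gamma}$. So the lemma applies in both cases; at $n=1$ in case (B) we use \eqref{P}. After decreasing $\gamma$,
\begin{equation}\label{small}
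\|\rho^n-\br(t_n)\|_\infty+\eps\|v^n\|_\infty+\tau\|Dv^n\|_\infty+\tau\|\rho^n\|_{C^2}\le C\eps^\gamma,
\end{equation}
and
\begin{equation}\label{MA}
\rho^n=\rho^{n-1}(x+\tau v^n)\det(I+\tau Dv^n),\qquad h(x+\tau v^n)=0\ \text{ on }\p\Omega .
\end{equation}
Problem \eqref{MAscaled} is now uniformly elliptic and uniformly oblique. By difference quotients and Schauder estimates, rescaled $C^{k,\alpha}$ bounds on $\rho^{n-1}$ and $\rho^n$ give a rescaled $C^{k+1,\alpha}$ bound on $\rho^n$. Since $t_*$ is arbitrary, induction shows that in case (A), for every $k$ and small $\tau$,
\begin{equation}\label{crude}
\|\rho^n\|_{C^k}\le C_k\,\eps^{-k}.
\end{equation}
We can now write the scheme as a perturbed implicit Euler method:
\begin{equation}\label{euler}
\delta\rho^n=\Div(\rho^nv^n)+R^n,\qquad\rho^nv^n\cdot\vec n=\beta^n\ \text{ on }\p\Omega .
\end{equation}
The first equation defines $R^n$. The second follows from \eqref{MA}, with $\beta^n$ defined on all of $\bar\Omega$ by
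\begin{equation}\label{beta}
\beta^n=-\tau\rho^n\int_0^1(1-s)\,D^2h(x+s\tau v^n)[v^n,v^n]\,ds .
\end{equation}

\subsection{The sharp estimate in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:omega} gives $\omega(\tau)\to0$. The lower bound holds because $\rho_\tau$ is constant on $(0,\tau]$. If $\rho_0$ is not stationary, $\|\p_t\br_+\|_\X$ is bounded below, and Proposition~\ref{prop:time} gives $\omega(\tau)\ge c\tau$.

Let $K=\omega(\tau)+\tau$. By Proposition~\ref{prop:time} and averaging, there is $l\in[\tau,2\tau]$ such that $\sigma^n=\br(t_n+l)$ satisfies $\sum_n\tau^3\|\sigma^n\|_{H^4}^2\le CK^2$. Put $e^n=\rho^n-\sigma^n$ and
\[
\mathcal N^2=\max_{0\le n\le N}\|e^n\|_{H^1}^2+\sum_{n=1}^N\tau\big(\|e^n\|^2_{H^2}+\|\delta e^n\|_2^2\big)<\infty .
\]
Proposition~\ref{prop:time} gives $\|e^0\|_{H^1}\le CK$. It also shows that the piecewise constant curve with values $\sigma^n$ is within $CK$ of $\br$ in $\X$. It therefore suffices to prove that $\mathcal N\le CK$. We may assume $\gamma\le\alpha$. Then \eqref{small} and \eqref{schauder} give $\|e^n\|_\infty\le C\eps^\gamma$ for $n\ge0$, and $\tau\|e^n\|_{C^2}\le C\eps^\gamma$ for $n\ge1$.

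\underline{Step 1: The defects.} For $n\ge1$ define
\begin{align*}
\Gamma_n={}&\eps^\gamma\big(\|e^n\|_{H^2}+\|\delta e^n\|_2+\eps^{-1}\|e^n-e^{n-1}\|_{H^1}\big)\\
&+\tau\big(\|\sigma^n\|_{H^4}+\|\delta\sigma^n\|_4^2+\|\delta\sigma^n\|_{W^{1,8/3}}^{4/3}\big).
\end{align*}
For $\|f\|_\infty\le C$, the Gagliardo-Nirenberg inequalities read
\begin{equation}\label{GN}
\|f\|_{W^{1,8}}^4\le C\|f\|_{W^{2,4}}^2,\qquad\|f\|_{W^{2,4}}^2+\|f\|_{W^{3,8/3}}^{4/3}\le C\|f\|_{H^4}.
\end{equation}
Since $\p_t\br=\Delta\br-\nabla\br\cdot\nabla u[\br]+\br^2$, they give $\|\p_t\br\|_4^2+\|\p_t\br\|^{4/3}_{W^{1,8/3}}\le C\|\br\|_{H^4}$. Jensen's inequality transfers this to $\delta\sigma^n$. For $n\ge2$ we have $\|e^n-e^{n-1}\|_{H^1}^2\le C\tau\|\delta e^n\|_2\|e^n-e^{n-1}\|_{H^2}$, while $\|e^1-e^0\|_{H^1}\le2\mathcal N$. Hence
\begin{equation}\label{Gamma}
\sum_n\tau\Gamma_n^2\le C\eps^{2\gamma}\mathcal N^2+CK^2 .
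\end{equation}
Set $\beta^0=\beta^1$ and $\Gamma_0=0$. We claim that
\begin{equation}\label{defect}
\|R^n\|_2+\|\beta^n\|_{H^1}+\|\delta\beta^n\|_2\le C(\Gamma_n+\Gamma_{n-1}).
\end{equation}
Drop the index $n$. By \eqref{GN} and $c\le\rho\le C$,
\begin{equation}\label{Q}
\tau\big(\|v\|_8^4+\|\nabla\rho\|_8^4+\|Dv\|_4^2\big)\le C\tau\|\rho\|_{W^{2,4}}^2\le C\tau\|\sigma\|_{H^4}+C\tau\|e\|_{C^2}\|e\|_{H^2}\le C\Gamma_n .
\end{equation}
Similarly, $\tau\|\delta\rho\|_4^2\le2\tau\|\delta\sigma\|_4^2+2\|e^n-e^{n-1}\|_\infty\|\delta e\|_2\le C\Gamma_n$.

By \eqref{MA}, $\rho^{n-1}\circ S=\rho-\tau\rho\Div v+O(\tau^2|Dv|^2)$. With $S_s=\mathrm{id}+s\tau v$ this gives
\[
R=v\cdot\int_0^1\big(\nabla\rho^{n-1}\circ S_s-\nabla\rho\big)\,ds+O(\tau|Dv|^2).
\]
The integrand equals
\[
-\nabla(e^n-e^{n-1})\circ S_s-\tau\nabla\delta\sigma\circ S_s+\tau\int_0^s(D^2\rho\circ S_{s'})\,v\,ds' .
\]
By \eqref{small}, the maps $S_s$ are injective with Jacobian close to $1$. Therefore
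\[
\|R\|_2\le C\|v\|_\infty\|e^n-e^{n-1}\|_{H^1}+C\tau\big(\|v\|_8\|\delta\sigma\|_{W^{1,8/3}}+\|v\|_8^2\|\rho\|_{W^{2,4}}+\|Dv\|_4^2\big).
\]
This is at most $C\Gamma_n$ by \eqref{small}, \eqref{Q} and Young's inequality. Next, \eqref{beta} gives
\[
|\beta|+|\nabla\beta|\le C\tau\big(|v|^2(1+|\nabla\rho|)+|v||Dv|\big)
\]
and, for $n\ge2$ and $V=|v^n|+|v^{n-1}|$,
\[
|\delta\beta|\le C\tau V\big((V+|\nabla\rho|)|\delta\rho|+|\nabla u[\delta\rho]|+|\nabla\delta\rho|\big).
\]
In the last term, split $\tau\nabla\delta\rho=\nabla(e^n-e^{n-1})+\tau\nabla\delta\sigma$ and argue as for $R$. The other terms are covered by \eqref{Q} and the bound on $\|\delta\rho\|_4$. This proves \eqref{defect}.

\underline{Step 2: Energy estimate.} Put $\bg=e\nabla u[\rho]+\sigma\nabla u[e]$ and $\bj=\nabla e-\bg-\beta\nabla h$. By \eqref{euler}, for $n\ge1$,
\begin{equation}\label{erroreq}
\delta e^n=\Div\bj^n+F^n,\qquad\bj^n\cdot\vec n=0,\qquad F^n=R^n+\Div(\beta^n\nabla h)+\p_t\br(t_n+l)-\delta\sigma^n .
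\end{equation}
By \eqref{Gamma}, \eqref{defect} and the bound on $\p_t^2\br$ in Proposition~\ref{prop:time},
\[
\max_n\|\beta^n\|_2^2+\sum_n\tau\big(\|F^n\|_2^2+\|\beta^n\|_{H^1}^2+\|\delta\beta^n\|_2^2\big)\le C\eps^{2\gamma}\mathcal N^2+CK^2=:\mathcal D .
\]
Here the maximum is controlled by the sum. As in \eqref{gbounds}, we have $\|\bg^n\|_2\le C\|e^n\|_2$ and
\begin{align*}
\|\delta\bg^n\|_2&\le C\|\delta e^n\|_2+Ct_n^{\alpha/2-1}(\|e^n\|_2+\|e^{n-1}\|_2),\\
\|\bg^n\|_{H^1}&\le C\|e^n\|_{H^1}+Ct_n^{(\alpha-1)/2}\|e^n\|_2 .
\end{align*}
Test \eqref{erroreq} with $\delta e^n$. Use $\nabla\delta e=\delta\bj+\delta\bg+\delta\beta\,\nabla h$ and $2\bj\cdot\delta\bj\ge\delta|\bj|^2$. For $y_n=\|\bj^n\|_2^2+\|e^n\|_2^2$ we get
\[
y_n-y_{n-1}+\tau\|\delta e^n\|_2^2\le C\tau t_n^{\alpha/2-1}(y_n+y_{n-1})+C\tau\big(\|F^n\|_2^2+\|\delta\beta^n\|_2^2\big).
\]
The coefficients $\tau t_n^{\alpha/2-1}$ are small and have a bounded sum, and $y_0\le C\mathcal D$. By Gronwall's lemma, $\max_n\|e^n\|_{H^1}^2+\sum_n\tau\|\delta e^n\|_2^2\le C\mathcal D$. Elliptic regularity in \eqref{erroreq} gives
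\[
\|e^n\|_{H^2}\le C\big(\|\delta e^n\|_2+\|F^n\|_2+\|\bg^n\|_{H^1}+\|\beta^n\|_{H^1}+\|e^n\|_2\big).
\]
Thus $\mathcal N^2\le C\eps^{2\gamma}\mathcal N^2+CK^2$, and $\mathcal N\le CK$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
The upper bounds follow from Theorem~\ref{thm:sharp} and Lemma~\ref{lem:omega}. In case 2, let $\kappa>0$ be a small constant. The values of $\|\br(t)\|_{H^2}$ on $(0,\kappa\tau)$ exceed those on $(\tau/2,\tau)$ by at least $\tau^{-1/4}$. So $\|\rho^1-\br(t)\|_{H^2}\ge\frac12\tau^{-1/4}$ on one of these two intervals.
\end{proof}

\subsection{First-order convergence in $C^k$ at positive times}

In this subsection we assume only \eqref{H}. All bounds are understood for $t_*\le t_n\le T$ and small $\tau$, for every $t_*>0$, with constants depending on $t_*$.

We say that $\delta^jD^k$ has order $2j+k$. Let $f=(f^n)$ be a sequence of functions depending on $\tau$. We define $a_m(f)$ as the infimum of the $a\ge0$ such that all the derivatives $\delta^jD^kf$ of order at most $m$ are $O(\eps^{-a})$ in $L^\infty$. We call $f$ \emph{moderate} if $a_m(f)-m$ is bounded above. By \eqref{crude}, $\rho=(\rho^n)$ is moderate.

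Let $f$ be moderate. Interpolating between $L^\infty$ and $C^K$ with $K$ large, and bounding each $\delta$ by $2\eps^{-2}$, we get
\begin{equation}\label{interp}
\|f\|_\infty=O(\eps^b)\ \Longrightarrow\ \|\delta^jf\|_{C^k}=O(\eps^{b-2j-k-\kappa})\quad\text{for all real }k\ge0,\ \kappa>0 .
\end{equation}
For even $m$, this and interpolation between $C^0$ and $C^2$ give
\begin{equation}\label{rules}
a_{m+i}(f)\le a_m(f)+i,\qquad a_{m+1}(f)\le\tfrac12\big(a_m(f)+a_{m+2}(f)\big).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $f,F,g$ be moderate, with $\delta f-\Delta f=F$ in $\Omega$ and $\pn f=g$ on $\p\Omega$. For even $m$,
\[
a_{m+2}(f)\le a:=\max\Big(a_m(f),\ a_m(F),\ \tfrac12\big(a_m(g)+a_{m+2}(g)\big)\Big).
\]
\end{lemma}

\begin{proof}
We first show that $a_0(\delta^{m/2+1}f)\le a$. Applying $\delta^{m/2}$ to the problem, we may assume $m=0$. Let $\lambda=\eps^{a_0(g)-a_2(g)}\ge1$, and solve $\lambda b-\Delta b=0$ with $\pn b=g$. By the maximum principle $\|b\|_\infty\le C\lambda^{-1/2}\|g\|_\infty$, and likewise for $\delta b$ and $\delta g$. So $a_0(b)$, $a_0(\Delta b)$ and $a_0(\delta b)$ are at most $a$.

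Let $\chi$ be smooth, equal to $0$ on $[0,t_*/3]$ and to $1$ on $[t_*/2,T]$. Then $\tilde f^n=\chi(t_n)(f^n-b^n)$ solves a homogeneous Neumann problem, with a source $\tilde F$ such that $a_0(\tilde F)\le a$. The heat semigroup is analytic on $C(\bar\Omega)$ \cite{Lun}, so $\|\tau\Delta(1-\tau\Delta)^{-k}\|\le C/k$ on this space. Duhamel's formula gives $\|\Delta\tilde f\|_\infty\le C|\log\tau|\max_n\|\tilde F^n\|_\infty$. Hence $a_0(\delta f)\le a$.

Now return to general $m$. For $2j+k=m+2$, $k\ge2$ and $\kappa\in(0,1)$, the elliptic Schauder estimate reads
\[
\|\delta^jf\|_{C^k}\le C_\kappa\big(\|\delta^{j+1}f\|_{C^{k-2,\kappa}}+\|\delta^jF\|_{C^{k-2,\kappa}}+\|\delta^jg\|_{C^{k-1,\kappa}}+\|\delta^jf\|_\infty\big).
\]
We conclude by descending induction on $j$, using \eqref{interp} and \eqref{rules} with $\kappa$ arbitrarily small.
\end{proof}

\begin{proposition}\label{prop:smooth}
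All the derivatives $\delta^jD^k$ of $\rho$, $R/\tau$ and $\beta/\tau$ are bounded uniformly in $\tau$.
\end{proposition}

\begin{proof}
\underline{Step 1: Structure of $R$.} In \eqref{MA}, expand the determinant, and expand $\rho^{n-1}$ by Taylor's formula to an order $K$. The terms of first order give $\Div(\rho^{n-1}v)=\Div(\rho v)-\tau\Div(v\,\delta\rho)$. By \eqref{small} and \eqref{crude}, the Taylor remainder contributes $O(\eps^{K\gamma-2})$ to $R$. It is moderate, being a difference of moderate sequences. By \eqref{interp}, its derivatives up to any given order are $O(\tau)$ if $K$ is large. The rest of $R$ consists of $-\tau\Div(v\,\delta\rho)$ and of contractions of
\[
\tau^{k+l-1}\,D^k\rho^{n-1}\otimes v^{\otimes k}\otimes(Dv)^{\otimes l},\qquad k+l\ge2 .
\]
So it is a finite sum of terms $\tau^{p-1}\Pi$ with $p\ge2$. Each $\Pi$ is a product of derivatives of $\rho^n$, $\rho^{n-1}$ and $Z^n$, of total order $2p$, in which at least two factors have positive order.

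\underline{Step 2: All the exponents $a_m(\rho)$ vanish.} We know that $a_0(\rho)=0$. Let $m$ be even with $a_m(\rho)=0$, and put $\theta=a_{m+2}(\rho)$. Then $\theta\le2$ by \eqref{rules}. If $m=0$ we even have $\theta<2$, by \eqref{small}.

Let $A$ be the continuous function which vanishes on $[0,m]$, has slope $\theta/2$ on $[m,m+2]$ and has slope $1$ afterwards. It is convex, hence superadditive, and $a_i(\rho)\le A(i)$ for all $i$ by \eqref{rules}. By elliptic regularity and the product and chain rules, the same bound holds for $Z$ and $\rho\nabla u[\rho]$. It holds for $\eps v$ because $A(i+1)-1\le A(i)$. It then holds for $\beta$, which is a smooth function of $(x,\eps,\rho,\eps v)$.

Apply a derivative of order at most $m$ to a term $\tau^{p-1}\Pi$. Two factors still have positive order, so convexity of $A$ bounds the resulting exponent by
\[
A(1)+A(m+2p-1)-2(p-1)=A(1)+\theta-1 .
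\]
Write \eqref{euler} as $\delta\rho-\Delta\rho=R-\Div(\rho\nabla u[\rho])$, with $\pn\rho=\rho\nabla u[\rho]\cdot\nabla h+\beta$. Lemma~\ref{lem:linear} gives
\[
\theta\le\max\big(\theta/2,\ A(1)+\theta-1\big).
\]
Since $A(1)<1$, this forces $\theta=0$. By induction, $a_m(\rho)=0$ for all $m$.

\underline{Step 3: Boundedness.} The error $e^n=\rho^n-\br(t_n)$ is $O(\eps^\gamma)$, and all its derivatives are $O(\eps^{-\kappa})$ for every $\kappa>0$. If $l$ is a positive multiple of $\tau$, then
\[
\|\delta f^n\|_\infty\le\frac2l\max\|f\|_\infty+l\max\|\delta^2f\|_\infty,
\]
with maxima over $[t_n-l,t_n]$. By this inequality and interpolation in space, every derivative of $e$ tends to zero. So the derivatives of $\rho$ are bounded. The claims on $R$ and $\beta$ follow from Step 1 and \eqref{beta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
The first assertion is in Proposition~\ref{prop:weak}. Let $E^n=(\rho^n-\br(t_n))/\tau$. As in \eqref{erroreq},
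\begin{equation}\label{Eeq}
\delta E=\Div(\nabla E-\bg)+F,\qquad(\nabla E-\bg)\cdot\vec n=0,\qquad\bg=E\nabla u[\rho]+\br\nabla u[E]+\tau^{-1}\beta\nabla h .
\end{equation}
By Proposition~\ref{prop:smooth}, all the derivatives of $F$, $\tau^{-1}\beta$ and the coefficients are bounded. By \eqref{weak}, $\sum\tau\|E^n\|_*\le C$.

\underline{Step 1: An $L^2$ bound, by Nash's argument.} Let $y_n=1+\|E^n\|_2^2$. Testing \eqref{Eeq} with $E^n$ gives, for $t_n\ge t_*/2$,
\[
y_n-y_{n-1}+\tau\big(1+\|E^n\|_{H^1}^2\big)\le C_1\tau y_n .
\]
At least $c/\tau$ indices with $t_n\in[t_*/2,t_*]$ satisfy $\|E^n\|_*\le C$. We call them good. For some $\vartheta\in(0,1)$ we have $\|E\|_2\le C\|E\|_{H^1}^{1-\vartheta}\|E\|_*^\vartheta$. So $z_n=(1-C_1\tau)^ny_n$ is nonincreasing, and $z_{n-1}-z_n\ge c\tau z_n^{1+\vartheta}$ at good indices.

It follows that at most $1+C2^{-i\vartheta}/\tau$ good indices have $z_n\in(2^i,2^{i+1}]$. Since $z_n\le C\tau^{-2}$, at most $C|\log\tau|+C2^{-I\vartheta}/\tau$ good indices have $z_n>2^I$. For a large fixed $I$ this is less than $c/\tau$. Hence $\|E^n\|_2\le C$ for $t_n\ge t_*$.

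\underline{Step 2: Higher derivatives.} The sequences $E_j=\delta^jE$ solve the equation and boundary condition in \eqref{Eeq} with $\delta^j\bg$ and $\delta^jF$. Here $\delta^j\bg$ equals $E_j\nabla u[\rho]+\br\nabla u[E_j]$, plus similar terms in $E_0,\dots,E_{j-1}$ at shifted indices, plus a smooth bounded term.

Suppose that $\sum\tau\|E_i^n\|_2^2\le C$ for $i\le j$. Testing with $E_j$ gives $\sum\tau\|E_j^n\|_{H^1}^2\le C$. Testing with $\delta E_j$, as in Step 2 of the proof of Theorem~\ref{thm:sharp}, then gives
\[
\max_n\|E_j^n\|_{H^1}^2+\sum_n\tau\|E_{j+1}^n\|_2^2\le C .
\]
In each case the summation starts at an index in $[t_*/2,t_*]$ where the initial term is at most its average. By induction, every $E_j$ is bounded in $H^1$. The elliptic estimate
\[
\|E_j\|_{H^{k+1}}\le C\big(\|E_{j+1}\|_{H^{k-1}}+\|\delta^j\bg\|_{H^k}+\|E_j\|_2+1\big)
\]
and induction on $k$ bound $E$ in every $H^k$. Since $\|\br(t_n)-\br(t)\|_{C^k}\le C\tau$ on $I_n$, the theorem follows.
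\end{proof}

\section{Failure of convergence at the initial time}\label{sec:counter}

Both counterexamples concern the first step, through $\|\rho_\tau\|^2_{L^2(0,T;H^2)}\ge\tau\|\rho^1\|_{H^2}^2$. By \eqref{Lp}, $\mu=0$ in this step when $\tau$ is small.

\begin{proof}[Proof of Theorem~\ref{thm:counter}, part 1]
Write $\operatorname{supp}\rho_0=K_0\cup K_1$ with disjoint nonempty compact sets. Let $\chi\in C_c^\infty(\R^d)$ equal $i$ on $K_i$. If $\rho^1\in H^2$, then $S=\mathrm{id}+\tau\nabla Z\in H^1$, because $\rho^1$ is positive and Lipschitz. So $\chi\circ S\in H^1(\Omega)$. But this function takes only the values $0$ and $1$, each on a set of positive measure. This contradicts the connectedness of $\Omega$.
\end{proof}

For part 2 we need a variant of Wang's counterexamples to $W^{2,p}$ regularity for the Monge-Amp\`ere equation \cite{Wan}. The anisotropic self-similarity is his idea. We choose the exponents so that the image density also stays bounded in $H^1$.

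\begin{lemma}\label{lem:wang}
Let $d\ge3$. There are $\Lambda>1$ and smooth uniformly convex functions $\Phi_k=\frac12|x|^2+\psi_k$, with $\psi_k\in C_c^\infty(B_1)$, such that the densities $g_k=(\nabla\Phi_k)_\#dx$ satisfy $\Lambda^{-1}\le g_k\le\Lambda$ and
\[
\sup_k\int_{B_1}\big(|\nabla g_k|^2+|(D^2\Phi_k)^{-1}|^2\big)<\infty,\qquad\int_{B_1}|D^2\Phi_k|^2\to\infty .
\]
\end{lemma}

\begin{proof}
Write $x=(x',x'')\in\R^3\times\R^{d-3}$. For large $\lambda$ let
\[
A'=\operatorname{diag}(\lambda^2,\lambda^{-1},\lambda^{-1}),\quad A=\operatorname{diag}(A',I),\quad s=\lambda^{-5/4},\quad\mathcal C=\{A'x'\cdot x'\le s^2,\ |x''|\le\tfrac14\}.
\]

\underline{Step 1: A function $\Phi_1$ with $D^2\Phi_1=A$ on $\mathcal C$.} Let $H$ be smooth, even and convex, with $H(t)=t^2/2$ for $|t|\le s$ and $|H'|\le2s$. Set
\[
\Psi(x')=\frac{|x'|^2}{4\lambda}+H\Big(\big|(A'-\tfrac1{2\lambda})^{1/2}x'\big|\Big).
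\]
This function is smooth and uniformly convex. It equals $\frac12A'x'\cdot x'$ on $\mathcal C$, and $0\le\Psi\le C\lambda^{-1/4}$ on $B_1$. Let $\xi(x'')\in[0,1]$ be smooth, equal to $0$ for $|x''|\le\frac14$ and to $1$ for $|x''|\ge\frac12$; take $\xi=0$ if $d=3$. Fix $c_1\in(0,\frac1{16}]$, independent of $\lambda$, such that
\[
G=\Psi(x')+\tfrac12|x''|^2+c_1(1-2\xi(x''))
\]
is uniformly convex. For large $\lambda$, the difference $G-\frac12|x|^2$ exceeds $c_1/2$ on $\mathcal C$. It is less than $-c_1/2$ for $\frac34\le|x|\le1$, since there $|x'|\ge\frac12$ or $|x''|\ge\frac12$.

Let $m$ be smooth and convex, with $m(t)=t_+$ for $|t|\ge c_1/2$. Put $\psi_1=m(G-\frac12|x|^2)$ in $B_1$ and $\psi_1=0$ outside. In $B_1$ we have $D^2\Phi_1\ge m'D^2G+(1-m')I>0$, so $\Phi_1$ has the required properties.

\underline{Step 2: Iteration.} The set $\mathcal C$ contains $P$ disjoint ellipsoids $x_i+sA^{-1/2}B_1$, where $P$ is comparable to $s^{3-d}$. Define
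\[
\psi_{k+1}(x)=\psi_1(x)+s^2\sum_{i=1}^P\psi_k\big(A^{1/2}(x-x_i)/s\big).
\]
On the $i$-th ellipsoid, $D^2\Phi_{k+1}=A^{1/2}(D^2\Phi_k)A^{1/2}$, with $D^2\Phi_k$ evaluated at the rescaled point. On its image, $g_{k+1}(y)=g_k(A^{-1/2}(y-y_i)/s)$ with $y_i=\nabla\Phi_1(x_i)$, because $\det A=1$. Outside the ellipsoids $\Phi_{k+1}=\Phi_1$. So convexity and the bounds on $g_1$ are preserved, and
\begin{align*}
\int_{B_1}|\p_{11}\Phi_{k+1}|^2&\ge cs^3\lambda^4\int_{B_1}|\p_{11}\Phi_k|^2,\\
\int_{B_1}|\nabla g_{k+1}|^2&\le C_\lambda+Cs\lambda\int_{B_1}|\nabla g_k|^2,\\
\int_{B_1}|(D^2\Phi_{k+1})^{-1}|^2&\le C_\lambda+Cs^3\lambda^2\int_{B_1}|(D^2\Phi_k)^{-1}|^2,
\end{align*}
with $c,C$ depending only on $d$. The three factors are $c\lambda^{1/4}$, $C\lambda^{-1/4}$ and $C\lambda^{-7/4}$. It remains to fix $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}, part 2]
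Take $b$ with $C_0\|b\|_r^2<M$ and $2b\|u[1]\|_\infty<1$, and let $a=b/(4\Lambda^2)$.

\underline{Step 1: The first step is unique and continuous.} Let $\eta\in\mathcal K$ and $\tau\le\tau_0$, with $\tau_0$ small and independent of $\eta$. By \eqref{Lp} and \eqref{Zfacts} with $p$ large, every minimizer solves \eqref{EL} with $\mu=0$ and satisfies $\|\rho\|_\infty\le\tau^{-1/4}$. We claim that only one density has these two properties.

Let $\rho_1,\rho_2$ be two such densities, and $u_i=u[\rho_i]$. By \eqref{Zfacts}, $\|D^2u_i\|_\infty\le C\|\rho_i\|_{C^{0,1/4}}\le C\tau^{-1/2}$. By \eqref{EL}, $\rho_i$ minimizes the convex functional
\[
\mathcal E_i(\sigma)=\int\sigma\log\sigma-\int u_i\sigma+\frac{W_2^2(\sigma,\eta)}{2\tau}.
\]
As $\Omega$ is convex, $\mathcal E_i$ is $\frac1{2\tau}$-convex along generalized geodesics based at $\eta$ \cite[Chapter 9]{AGS}. So $\mathcal E_i(\rho_j)-\mathcal E_i(\rho_i)\ge W_2^2(\rho_1,\rho_2)/4\tau$ for $i\neq j$. Adding the two inequalities and using Loeper's estimate \cite{Loe},
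\[
\frac{W_2^2(\rho_1,\rho_2)}{2\tau}\le\|\nabla u[\rho_1-\rho_2]\|_2^2\le\max_i\|\rho_i\|_\infty\,W_2^2(\rho_1,\rho_2).
\]
Hence $\rho_1=\rho_2$. Write $P_\tau\eta$ for the minimizer. For fixed $\tau$, the functions $\log P_\tau\eta$ are equi-Lipschitz, and \eqref{EL} passes to the limit by stability of Kantorovich potentials. So $P_\tau:\mathcal K\to C(\bar\Omega)$ is continuous. By lower semicontinuity of the $H^2$ norm, the sets
\[
\mathcal U_j=\big\{\eta\in\mathcal K:\ \tau\|P_\tau\eta\|_{H^2}^2>j\text{ for some }\tau=T/N\le\min(\tau_0,1/j)\big\}
\]
are open. By Baire's theorem it suffices to show that they are dense.

\underline{Step 2: Density.} Assume $0\in\Omega$. Points have zero capacity, so the smooth $\eta$ with $a<\eta<b$ on $\bar\Omega$ and $\eta(0)=\sqrt{ab}$ are dense in $\mathcal K$. Fix such an $\eta$. By Lemma~\ref{lem:MA} and elliptic regularity, $\rho=P_\tau\eta$ is smooth for small $\tau$, and $\|\tau D^2Z\|_\infty+\|\rho-\eta\|_\infty\to0$ as $\tau\to0$. Fix $\tau\le\min(\tau_0,1/j)$ for which this quantity is small. Constants may now depend on $\tau$.

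Let $Z_1$ be the first-order Taylor polynomial of $Z$ at $0$, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For small $l>0$ set
\[
\tilde Z=Z-\chi(x/l)(Z-Z_1)+\tau^{-1}l^2\psi_k(x/l),\qquad\tilde S=\mathrm{id}+\tau\nabla\tilde Z .
\]
On $B_l$ we have $D\tilde S=D^2\Phi_k(x/l)$. On $B_{2l}\setminus B_l$, $D\tilde S$ is close to $I$ and $|D^2\tilde S|\le C/l$. Elsewhere $\tilde S=S$. So $\tilde S$ is the gradient of a convex function and a diffeomorphism of $\bar\Omega$.

The $\psi_k$ are bounded in $C^1$, since $\nabla\Phi_k(B_1)=B_1$. Thus $\tilde Z\to Z$ in $C^1$ as $l\to0$, uniformly in $k$. The map $f\mapsto f-\rho\,u[f]$ is invertible on $C^1(\bar\Omega)$: it is a compact perturbation of the identity, and it is injective by the choice of $b$. The implicit function theorem gives $\tilde\rho$ with
\[
\log\tilde\rho-u[\tilde\rho]=\tilde Z,
\]
and $\tilde\rho\to\rho$ in $C^1$ uniformly in $k$. Define
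\[
\tilde\eta=\tilde S_\#\tilde\rho=(\tilde\rho/\det D\tilde S)\circ\tilde S^{-1}.
\]
Outside $S(B_{2l})=\tilde S(B_{2l})$, this function equals $\eta\cdot(\tilde\rho/\rho)\circ S^{-1}$, which is close to $\eta$ in $C^1$. On $B_{2l}$, $\tilde\rho$ is close to $\sqrt{ab}=b/(2\Lambda)=2\Lambda a$. So Lemma~\ref{lem:wang} gives
\[
a\le\tilde\eta\le b,\qquad\int_{S(B_{2l})}|\nabla\tilde\eta|^2\le Cl^{d-2}.
\]
Therefore $\tilde\eta\in\mathcal K$, and $\tilde\eta\to\eta$ in $H^1$ as $l\to0$, uniformly in $k$. By Step 1, $\tilde\rho=P_\tau\tilde\eta$. Now fix $l$ and let $k\to\infty$. Then $\|D^2\tilde Z\|_2\to\infty$, while $\log\tilde\rho$ stays bounded in $C^1$. So $\|\tilde\rho\|_{H^2}\to\infty$, and $\tilde\eta\in\mathcal U_j$ for large $k$.
\end{proof}

\end{document}
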